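# A short proof of the Lodhia–Maltsev covariance formulas for half-heavy-tailed Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Wigner matrices with tail exponent $2<\alpha<4$, Benaych-Georges and Maltsev expressed the limiting covariance of resolvent traces as a double Laplace integral. Lodhia and Maltsev evaluated this integral and found the associated kernel on bounded continuous functions. We give short, self-contained proofs of both of their theorems. The closed form follows from a rescaling and one Gamma integral. The kernel follows from a partial fraction decomposition, which exhibits the covariance as the Cauchy transform of a finite signed measure. We also correct a sign in the kernel.

## 1. The theorems

Fix $c>0$ and $2<\alpha<4$, and put

$$
\beta=\frac\alpha2\in(1,2),\qquad k_\alpha=\frac{\Gamma(2-\beta)}{\beta(\beta-1)} .
$$

Let $m(z)=\frac12\big(z-\sqrt{z^2-4}\big)$ be the Stieltjes transform of the semicircle law. Here $\sqrt{z^2-4}$ is holomorphic off $[-2,2]$ and asymptotic to $z$ at infinity. All other powers are principal. Recall that $z=m(z)+1/m(z)$, and that $\operatorname{Im}m(z)$ and $\operatorname{Im}z$ have opposite signs.

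For $z,w\in\mathbb C\setminus\mathbb R$, set $\sigma_z=\operatorname{sgn}\operatorname{Im}z$ and $K(z,t)=i\sigma_z t\,m(z)$, and define

$$
\begin{aligned}
C(z,w)=\frac c2\int_0^\infty\!\!\int_0^\infty \partial_z\partial_w\Big\{&\big[(K(z,t)+K(w,s))^\beta-K(z,t)^\beta-K(w,s)^\beta\big]\\
&\times e^{\,i\sigma_ztz-K(z,t)+i\sigma_wsw-K(w,s)}\Big\}\frac{dt\,ds}{ts}.
\end{aligned}\tag{1}
$$

This function arises as follows. Let $A_N=(x_{ij}/\sqrt N)$ be real symmetric, with i.i.d. entries $x_{ij}$, $i\le j$, of mean $0$ and variance $1$, such that

$$
\mathbb P(|x_{ij}|>t)\sim \frac{c}{-\Gamma(1-\beta)}\,t^{-\alpha}.
$$

Benaych-Georges and Maltsev [1] (see also [4]) proved that the centred traces $\operatorname{Tr}(z-A_N)^{-1}$, divided by $N^{1-\alpha/4}$, converge to a centred Gaussian process with $\mathbb E[X_zX_w]=C(z,w)$. The theorems below concern the deterministic integral (1), and their proofs do not use this limit theorem.

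Write $\Omega=\mathbb C\setminus(-\infty,0]$ and $\rho(z)=-m(z)^2$. Then $\rho(z)\in\Omega$ for nonreal $z$. For $p,q\in\Omega$ let

$$
D(p,q)=\frac{p^{\beta-1}-q^{\beta-1}}{p-q},\qquad D(p,p)=(\beta-1)p^{\beta-2}.
$$

This function is holomorphic in each variable.

**Theorem 1** (the main theorem of Lodhia and Maltsev [2, Theorem 3]). *For all $z,w\in\mathbb C\setminus\mathbb R$, the integral (1) converges absolutely and*

$$
C(z,w)=\frac c2\,\Gamma(1+\beta)\,\rho'(z)\rho'(w)\,D\big(\rho(z),\rho(w)\big).\tag{2}
$$

*Equivalently, with the value at $w=\pm z$ understood by continuity,*

$$
C(z,w)=\frac{2c\pi\, m(z)m'(z)m(w)m'(w)}{k_\alpha\sin(\frac{\pi\alpha}2)\,\big(m(z)^2-m(w)^2\big)}
\Big[\big(-m(z)^2\big)^{\frac\alpha2-1}-\big(-m(w)^2\big)^{\frac\alpha2-1}\Big].\tag{3}
$$

To state the second theorem, let

$$
\omega(dx)=\frac{\mathbf 1_{|x|<2}\,dx}{\pi\sqrt{4-x^2}}
$$

be the arcsine law. For $u>0$, $u\ne1$, define the signed measure

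$$
\Lambda_u=-\frac{2u^4+2u^2-u^2x^2}{(1+u^2)^2-u^2x^2}\,\omega(dx)
+\mathbf 1_{u>1}\big(\delta_{u+1/u}+\delta_{-u-1/u}\big).\tag{4}
$$

The single value $u=1$ plays no role.

**Theorem 2** ([2, Theorem 5], with a sign corrected). *The formula*

$$
\mathcal K=\frac c{k_\alpha}\int_0^\infty\Lambda_u\otimes\Lambda_u\,\frac{du}{u^{1+\alpha}}
$$

*defines a signed measure of finite total variation on $\mathbb R^2$, and*

$$
C(z,w)=\iint\frac{\mathcal K(dx,dy)}{(z-x)(w-y)}\qquad(z,w\in\mathbb C\setminus\mathbb R).\tag{5}
$$

*For $z=E+i\eta_1$ and $w=F+i\eta_2$ with $\eta_1,\eta_2>0$, put*

$$
C_{\eta_1,\eta_2}(E,F)=-\frac1{4\pi^2}\big\{C(z,w)+C(\bar z,\bar w)-C(\bar z,w)-C(z,\bar w)\big\}.
$$

*Then, for every bounded continuous function $f$ on $\mathbb R^2$,*

$$
\lim_{\eta_1,\eta_2\downarrow0}\iint C_{\eta_1,\eta_2}(E,F)\,f(E,F)\,dE\,dF=\iint f\,d\mathcal K.\tag{6}
$$

*In particular, for $f=\psi\otimes\phi$ with $\psi,\phi\in C_b(\mathbb R)$, the limit is*

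$$
\frac c{k_\alpha}\int_0^\infty\frac{\Lambda_u(\psi)\Lambda_u(\phi)}{u^{1+\alpha}}\,du .
$$

## 2. Previous proofs and what is new

Both theorems are due to Lodhia and Maltsev, and theirs are the only earlier proofs I know. The numbering and formulas quoted from [2] are those of its arXiv version. Malysheva [3] later evaluated the analogous integral for sample covariance matrices by their method.

**The closed form.** The proof in [2] separates $t$ from $s$ by introducing a third integration variable. This uses an integral representation of complex powers (their Lemma 11, proved by rotating a contour). The proof then exchanges integrals, evaluates two complex Frullani integrals as logarithms, differentiates, and evaluates the remaining integral on a keyhole contour (their Lemma 12).

We do not separate the variables. A rescaling removes the parameters from the exponential. The mixed derivative then kills both subtracted powers and cancels the factor $1/(ts)$, leaving a Gamma integral. No auxiliary lemma, triple integral or contour integral is needed.

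**The kernel.** The proof in [2] bounds the variation of $\arg(1-u^2m^2)$ along horizontal lines. This takes four lemmas (their Lemmas 7–10), which include the analysis of a quintic polynomial using Budan's theorem. It continues with mollification, integration by parts, a computation of boundary values and the Sokhotski–Plemelj formula. Identity (5) comes last.

We prove (5) first, by algebra. The limit (6) is then the approximate identity property of the Poisson kernel, and all the steps just listed disappear.

**The statements.** The main contribution is the simplification, but Theorem 2 also differs from [2] in two ways. It allows every $f\in C_b(\mathbb R^2)$, not only products. It also has a minus sign in (4) that is missing in [2]. Section 5 shows that this correction is necessary.

**Tools.** We use no result of [2]. Apart from Fubini's theorem, dominated convergence and the identity theorem, we use three textbook facts.

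* **(A)** Suppose an integrand is holomorphic in some parameters and is dominated, locally uniformly in them, by an integrable function. Then its integral is holomorphic and may be differentiated under the integral sign. The differentiated integrals converge absolutely.
* **(B)** For $0<\gamma<1$, Euler's formulas give $\int_0^\infty\frac{r^{\gamma-1}}{1+r}\,dr=\Gamma(\gamma)\Gamma(1-\gamma)=\frac{\pi}{\sin\pi\gamma}$.
* **(C)** For $z\notin[-2,2]$, the arcsine law satisfies $\int\frac{\omega(dx)}{z-x}=\frac1{\sqrt{z^2-4}}$.

Taking $\gamma=2-\beta$ in (B), and using $\Gamma(1+\beta)=\beta(\beta-1)\Gamma(\beta-1)$, gives

$$
\int_0^\infty\frac{r^{1-\beta}}{1+r}\,dr=k_\alpha\Gamma(1+\beta)=-\frac\pi{\sin\pi\beta}.\tag{7}
$$

Since $\rho'=-2mm'$, the second equality in (7) shows that (2) and (3) are the same formula.

## 3. Proof of Theorem 1

Let $\mathbb H$ be the open right half-plane and let $\Phi(x,y)=(x+y)^\beta-x^\beta-y^\beta$. For $a,b,p,q\in\mathbb H$ define

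$$
J(a,b)=\iint\Phi(at,bs)\,e^{-t/a-s/b}\,\frac{dt\,ds}{ts},\qquad
I(p,q)=\iint\Phi(pt,qs)\,e^{-t-s}\,\frac{dt\,ds}{ts},
$$

where the integrals are over $(0,\infty)^2$.

**Convergence.** Let $(a,b)$ range over a compact subset of $\mathbb H^2$. Then $|at+bs|\ge\delta(t+s)\ge\delta\sqrt{ts}$ for some $\delta>0$. Since $\beta<2$,

$$
\partial_t\partial_s\,\Phi(at,bs)=\beta(\beta-1)\,ab\,(at+bs)^{\beta-2}=O\big((ts)^{\beta/2-1}\big).
$$

The function $\Phi(at,bs)$ is continuous for $t,s\ge0$ and vanishes on both axes. Integrating in $t$ and $s$ therefore gives $\Phi(at,bs)=O((ts)^{\beta/2})$.

Thus, locally uniformly in the parameters, both integrands are $O\big((ts)^{\beta/2-1}e^{-\varepsilon(t+s)}\big)$ for some $\varepsilon>0$. So (A) applies to $I$ and $J$.

**Evaluation.** For $a,b>0$, replacing $(t,s)$ by $(at,bs)$ gives

$$
J(a,b)=I(a^2,b^2).
$$

For $p,q>0$, differentiate $I$ and substitute $(t,s)=(rv,r(1-v))$:

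$$
\begin{aligned}
\partial_p\partial_qI(p,q)
&=\beta(\beta-1)\iint(pt+qs)^{\beta-2}e^{-t-s}\,dt\,ds\\
&=\beta\int_0^\infty r^{\beta-1}e^{-r}\,dr\;\int_0^1(\beta-1)\big(pv+q(1-v)\big)^{\beta-2}\,dv\\
&=\Gamma(1+\beta)\,D(p,q).
\end{aligned}
$$

Hence, for $a,b>0$,

$$
\partial_a\partial_bJ(a,b)=4ab\,\Gamma(1+\beta)\,D(a^2,b^2).\tag{8}
$$

Squaring maps $\mathbb H$ into $\Omega$, so both sides are holomorphic in each variable on $\mathbb H$. By the identity theorem, applied in $a$ and then in $b$, (8) holds on $\mathbb H^2$.

**Conclusion.** The holomorphic function $a(z)=i\sigma_zm(z)$ maps $\mathbb C\setminus\mathbb R$ into $\mathbb H$. Since $z-m=1/m$,

$$
K(z,t)=a(z)\,t,\qquad i\sigma_ztz-K(z,t)=-t/a(z).
$$

By (A), the integral (1) therefore converges absolutely and equals $\frac c2\,\partial_z\partial_w\big[J(a(z),a(w))\big]$. Now $a(z)^2=\rho(z)$ and $2a(z)a'(z)=\rho'(z)$, so (8) and the chain rule give (2). ∎

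## 4. Proof of Theorem 2

Write $\|\cdot\|$ for total variation.

**Lemma.** *For $u>0$, $u\ne1$, we have $\|\Lambda_u\|\le4$, and $\|\Lambda_u\|=O(u^2)$ as $u\to0$. For nonreal $z$,*

$$
\int\frac{\Lambda_u(dx)}{z-x}=\frac{u^2\rho'(z)}{1+u^2\rho(z)}.\tag{9}
$$

The right side of (9) is the logarithmic derivative of $(1-um)(1+um)$. Up to normalisation, measures with such transforms appear in Shlyakhtenko [5, §4.1], where they are found by Stieltjes inversion. They describe the $1/N$ correction to the semicircle law under a finite-rank perturbation, here one with eigenvalues $\pm u$. We verify (9) directly.

*Proof.* Let $S(z)=\int(z-x)^{-1}\omega(dx)$. By (C), $S=1/(m^{-1}-m)$. The equation $z=m+m^{-1}$ and its derivative give

$$
z=(m^{-2}-m^2)S,\qquad m'=-mS,\qquad \rho'=2m^2S.\tag{10}
$$

Put $\lambda=u+u^{-1}>2$ and $\kappa=u^{-2}-u^2$. Then (4) reads

$$
\Lambda_u=\nu-\omega+\mathbf 1_{\kappa<0}\,(\delta_\lambda+\delta_{-\lambda}),
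\qquad \nu(dx)=\frac{\kappa\,\omega(dx)}{\lambda^2-x^2}.\tag{11}
$$

Both $\omega$ and $\nu$ are symmetric, so when integrating against them we may replace $(z-x)^{-1}$ by $z/(z^2-x^2)$. In particular,

$$
\nu(\mathbb R)=\frac{\kappa\,S(\lambda)}\lambda=\frac{\kappa}{(u+u^{-1})\,|u-u^{-1}|}=\operatorname{sgn}\kappa.\tag{12}
$$

The measure $\nu$ has constant sign, so $\|\nu\|=1$ and $\|\Lambda_u\|\le4$. As $u\to0$ there are no atoms, and the fraction in (4) is $O(u^2)$ uniformly on $[-2,2]$. This proves both bounds.

Next, the partial fraction decomposition

$$
\frac1{(z^2-x^2)(\lambda^2-x^2)}=\frac1{z^2-\lambda^2}\Big(\frac1{\lambda^2-x^2}-\frac1{z^2-x^2}\Big)
$$

and (12) give

$$
\int\frac{\nu(dx)}{z-x}=\frac{z\operatorname{sgn}\kappa-\kappa S(z)}{z^2-\lambda^2}.
$$

The atoms in (11) contribute $2z/(z^2-\lambda^2)$, and they are present exactly when $\operatorname{sgn}\kappa=-1$. So, for either sign of $\kappa$,

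$$
\int\frac{\Lambda_u(dx)}{z-x}=\frac{z-\kappa S}{z^2-\lambda^2}-S
=\frac{2(u^2-m^2)S}{z^2-\lambda^2}=\frac{2u^2m^2S}{1-u^2m^2}.
$$

The last two equalities use the first identity in (10) and

$$
z^2-\lambda^2=m^2+m^{-2}-u^2-u^{-2}=\frac{(u^2-m^2)(1-u^2m^2)}{u^2m^2}.
$$

Since $\rho=-m^2$ and $\rho'=2m^2S$, this is (9). ∎

**Finiteness of $\mathcal K$.** Since $0<\alpha<4$, the Lemma gives $\int_0^\infty\|\Lambda_u\|^2u^{-1-\alpha}\,du<\infty$. Hence $\mathcal K$ is a signed measure of finite total variation.

**Proof of (5).** For $p>0$, the substitution $r=u^2p$ and (7) give

$$
\int_0^\infty\frac{p\,u^{3-\alpha}}{1+u^2p}\,du=\tfrac12k_\alpha\Gamma(1+\beta)\,p^{\beta-1}.
$$

On each compact subset of $\Omega$ we have $|1+u^2p|\ge\delta(1+u^2)$ for some $\delta>0$. So the formula extends to all $p\in\Omega$, by (A) and the identity theorem. Taking the divided difference at $p$ and $q$, or the derivative if $p=q$, gives

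$$
\int_0^\infty\frac{u^{3-\alpha}\,du}{(1+u^2p)(1+u^2q)}=\tfrac12k_\alpha\Gamma(1+\beta)\,D(p,q).
$$

Combining this with (9) and (2),

$$
\iint\frac{\mathcal K(dx,dy)}{(z-x)(w-y)}
=\frac c{k_\alpha}\int_0^\infty\frac{\rho'(z)\rho'(w)\,u^{3-\alpha}\,du}{(1+u^2\rho(z))(1+u^2\rho(w))}=C(z,w).
$$

**Proof of (6).** Let $P_\eta(x)=\dfrac{\eta}{\pi(x^2+\eta^2)}$ be the Poisson kernel. For $z=E+i\eta$,

$$
\frac1{z-x}-\frac1{\bar z-x}=-2\pi i\,P_\eta(E-x).
$$

So (5) gives

$$
C_{\eta_1,\eta_2}(E,F)=\iint P_{\eta_1}(E-x)\,P_{\eta_2}(F-y)\,\mathcal K(dx,dy).
$$

By Fubini's theorem, the integral on the left of (6) converges absolutely and equals

$$
\iint\!\!\iint f(x+\eta_1\xi,\;y+\eta_2\zeta)\,P_1(\xi)P_1(\zeta)\,d\xi\,d\zeta\;\mathcal K(dx,dy).
$$

Here $f$ is bounded and continuous, $P_1$ is a probability density, and $\|\mathcal K\|<\infty$. By dominated convergence, the limit as $\eta_1,\eta_2\downarrow0$ is $\iint f\,d\mathcal K$. ∎

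## 5. The sign in (4)

The measure printed in [2, Theorem 5] has the same atoms as (4) and the opposite density. In the notation of (11), it is

$$
\widetilde\Lambda_u=\omega-\nu+\mathbf 1_{u>1}(\delta_\lambda+\delta_{-\lambda}).
$$

By (12), its total mass is $4\cdot\mathbf 1_{u>1}$, whereas $\Lambda_u$ has total mass $0$.

The kernel built from $\widetilde\Lambda_u$ is therefore a finite signed measure of total mass $M=16c/(\alpha k_\alpha)>0$. If it satisfied (5), dominated convergence would give $C(iy,iy)\sim-My^{-2}$ as $y\to\infty$. But $\rho(iy)\sim y^{-2}$ and $\rho'(iy)=O(y^{-3})$, so (2) gives $C(iy,iy)=O(y^{-2-\alpha})$.

Thus the printed sign is incompatible with Theorem 1. Formula (6) also fails with that sign: for $f=1$ the limit is $0$, not $M$. The minus sign is lost in the last integration by parts in [2, §5]. The closed form (3) is correct exactly as stated in [2].
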